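\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Nt}{\widetilde{N}}
\newcommand{\rB}{\mathrm{B}}

\begin{document}
\title[Strong coniveau]{Strong coniveau of rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth projective rationally connected varieties $Y$ with $H^3(Y,\ZZ)=0$ such that $H^4(Y,\ZZ)$ is torsion free and is not of strong coniveau one. This answers a question of Ottem and Rennemo, in the lowest degree allowed by a theorem of Voisin.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sIntroduction}

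Let $Y$ be a smooth complex projective variety. A class in $H^l(Y,\ZZ)$ is of \emph{coniveau one} if it vanishes on a dense Zariski open subset of $Y$. It is of \emph{strong coniveau one} if it is a sum of classes $f_*(u)$, where $f\colon T\to Y$ is a morphism from a smooth projective variety of dimension $\dim Y-c$ with $c\ge 1$, and $u\in H^{l-2c}(T,\ZZ)$. These conditions define subgroups
\[
\Nt^1H^l(Y,\ZZ)\subset N^1H^l(Y,\ZZ)\subset H^l(Y,\ZZ).
\]
By Deligne's theory of weights the first two agree after tensoring with $\QQ$. Benoist and Ottem \cite{BO} showed that they can differ integrally, and that their quotient is a stable birational invariant.

If $Y$ is rationally connected, then $N^1H^l(Y,\ZZ)=H^l(Y,\ZZ)$ for all $l>0$, by \cite{BS} and \cite{CTV}. The invariant is then $H^l(Y,\ZZ)/\Nt^1H^l(Y,\ZZ)$, and it is an obstruction to stable rationality. It vanishes for $l=1,2$, because $Y$ is simply connected and $H^2(Y,\ZZ)$ is generated by divisors. In degree three the following is known.

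\begin{theorem}\label{tDegreeThree}\leavevmode
\begin{itemize}
\item[(1)] \textup{(Voisin \cite{Voisin})} If $Y$ is rationally connected, then $H^3(Y,\ZZ)$ is generated by $\Nt^1H^3(Y,\ZZ)$ and the torsion classes.
\item[(2)] \textup{(Ottem and Rennemo \cite{OR})} There are Fano manifolds with a torsion class of degree three which is not of strong coniveau one.
\end{itemize}
\end{theorem}

Thus in degree three only torsion can separate the two notions. At the end of \cite[Section 5]{OR}, Ottem and Rennemo ask whether they can differ on a rationally connected variety in some degree $l$ for which $H^l(Y,\ZZ)$ is torsion free.

In Theorem \ref{tMain} we show that they can, for $l=4$. By the above this is the smallest possible degree. Our varieties also satisfy $H^3(Y,\ZZ)=0$, so they have trivial Brauer group and no torsion in degrees at most four. They are Severi--Brauer fibrations over a resolution of the cyclic product $X^3/(\ZZ/3)$, where $X$ is one of the Fano manifolds of \cite{OR}. The class we find is one half of an algebraic class.

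Several ingredients have precedents. The Steenrod operation we use as an obstruction goes back to Atiyah and Hirzebruch \cite{AH}, and was applied to strong coniveau in \cite{BO}. Pirutka and Yagita \cite{PY} applied it to non-torsion classes of degree four on projective approximations of classifying spaces. The first rationally connected varieties with non-algebraic integral Hodge classes of degree four were found by Colliot-Th\'el\`ene and Voisin \cite{CTV} through unramified cohomology. Over a field, the unramified cohomology of Severi--Brauer varieties in degree three was studied by Kahn \cite{Kahn}. The device of removing the Brauer group by cyclically permuting classes whose sum is zero appears in the work of Ershov \cite{Ershov}.

\medskip

The proof rests on the lemmas below. We write $\bar u$ for the reduction modulo $2$ of an integral class $u$, and $\beta\colon H^i(-,\ZZ/2)\to H^{i+1}(-,\ZZ)$ for the Bockstein homomorphism. The Milnor operation
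\[
Q=\Sq^1\Sq^2+\Sq^2\Sq^1\colon H^i(-,\ZZ/2)\to H^{i+3}(-,\ZZ/2)
\]
is stable and is a derivation. The first lemma is the obstruction of Benoist and Ottem in degree four.

\begin{lemma}\label{lObstruction}
If $u\in\Nt^1H^4(Y,\ZZ)$, then $Q(\bar u)=0$.
\end{lemma}

\begin{proof}
The Thom space of the universal complex vector bundle of a given rank has no cohomology in odd degrees. Hence $Q$ kills the Thom class of every complex vector bundle. Being a stable derivation, it therefore commutes with $f_*$ for every morphism $f\colon T\to Y$ of smooth projective varieties. It remains to see that $Q(\bar v)=0$ for $v$ in $H^2(T,\ZZ)$ or $H^0(T,\ZZ)$. On a connected $T$ such a class is pulled back from $\CC\PP^\infty$, which again has no odd cohomology.
\end{proof}

By a $\PP^m$-bundle we mean a fibre bundle $\rho\colon \mathcal P\to B$ with fibre $\CC\PP^m$ and structure group $\mathrm{PGL}_{m+1}(\CC)$. Its \emph{obstruction class} $\delta\in H^3(B,\ZZ)$ is the transgression of the hyperplane class $h$ of the fibre. Up to sign, it is the topological Brauer class of the bundle.

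\begin{lemma}\label{lBundle}
Let $B$ be a simply connected smooth variety with $H^4(B,\ZZ)$ torsion free. Let $\rho\colon\mathcal P\to B$ be a $\PP^m$-bundle, $m\ge 3$, with obstruction class $\delta$.
\begin{itemize}
\item[(1)] The map $\rho^*$ induces an isomorphism $H^3(B,\ZZ)/\langle\delta\rangle\simeq H^3(\mathcal P,\ZZ)$, and $H^4(\mathcal P,\ZZ)$ is torsion free.
\item[(2)] If $\bar\delta\neq 0$, the kernel of $\rho^*\colon H^7(B,\ZZ/2)\to H^7(\mathcal P,\ZZ/2)$ is
\[
\bar\delta\cdot H^4(B,\ZZ/2)+\Sq^2(\bar\delta)\cdot H^2(B,\ZZ/2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In the integral Serre spectral sequence, $E_2^{i,j}=0$ if $j$ is odd or $i=1$. The only term of total degree three is $E_2^{3,0}$, and the only differential which reaches it is $d_3(h)=\delta$. In total degree four no term receives a nonzero differential. So $H^4(\mathcal P,\ZZ)$ has a filtration whose quotients are $H^4(B,\ZZ)$, a subgroup of $H^2(B,\ZZ)$, and a subgroup of $\ZZ$. All three are torsion free, which proves (1).

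With coefficients $\ZZ/2$, the term $E^{7,0}$ can receive $d_3$ from $E_3^{4,2}$, $d_5$ from $E_5^{2,4}$, and $d_7$ from $E_7^{0,6}$. The first is given by $d_3(uh)=u\bar\delta$. Since transgression commutes with Steenrod squares and $h^2=\Sq^2h$, the second is given by $d_5(vh^2)=v\,\Sq^2(\bar\delta)$ for all $v\in H^2(B,\ZZ/2)$. Finally $d_3(h^3)=\bar\delta h^2\ne0$, so that $E_7^{0,6}=0$.
\end{proof}

We will need some standard formulas. Let $\iota\colon H^4(-,\ZZ/2)\to H^4(-,\ZZ/4)$ be induced by the inclusion $\ZZ/2\subset\ZZ/4$. The Pontryagin square
\[
\mathfrak P\colon H^2(-,\ZZ/2)\to H^4(-,\ZZ/4)
\]
is a natural operation which reduces to the cup square modulo $2$ and satisfies
\begin{equation}\label{ePontryagin}
\mathfrak P(u+v)=\mathfrak P(u)+\mathfrak P(v)+\iota(uv),\qquad
\mathfrak P(\bar t\,)=t^2 \bmod 4
\end{equation}
for $u,v\in H^2(-,\ZZ/2)$ and $t\in H^2(-,\ZZ)$.

The space $\rB\mathrm{PGL}_2(\CC)\simeq \rB\mathrm{SO}(3)$ has mod $2$ cohomology ring $\ZZ/2[a,b]$, where $a=w_2$ and $b=w_3$. Let $p$ be its first Pontryagin class, that is, minus the second Chern class of the complex adjoint bundle. Wu's formulas and \cite{DW} give
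\begin{equation}\label{eSO3}
\Sq^1a=b,\qquad \Sq^2b=ab,\qquad Q(a)=ab,\qquad \mathfrak P(a)=p\bmod 4 .
\end{equation}
In particular $\bar p=a^2$.

\medskip

Next we recall the eight-dimensional member of the series of Fano manifolds in \cite{OR}. Let $q$ be the quadratic form on $\CC^4=\CC^2\otimes\CC^2$ given by the determinant. The identity component of its group of similitudes is
\[
G=(\mathrm{GL}_2(\CC)\times\mathrm{GL}_2(\CC))/\{(\lambda,\lambda^{-1}) : \lambda\in\CC^*\}.
\]
Let $\Omega\subset\mathrm{Hom}(\CC^7,\CC^4)$ be the open set of maps $f$ for which $f^*q$ has rank at least $3$. The group $G$ acts freely on $\Omega$, and the quotient $W=\Omega/G$ is a smooth variety of dimension $21$. The rule $f\mapsto f^*q$ defines a quasi-finite morphism from $W$ to the projective space $\PP^{27}$ of quadratic forms in seven variables. It is a double cover of the locus of forms of rank $3$ or $4$.

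\begin{theorem}[Ottem and Rennemo \cite{OR}]\label{tFano}
The preimage $X\subset W$ of a general linear subspace of codimension $13$ in $\PP^{27}$ is a smooth projective Fano variety of dimension $8$.
\end{theorem}

From now on $X$ denotes this variety. Being Fano, it is rationally connected \cite[Chapter V]{Kollar}. The projection to the first factor, $G\to\mathrm{PGL}_2(\CC)$, gives an algebraic $\mathrm{PGL}_2$-torsor on $X$. We denote its characteristic classes again by $a$, $b$, $p$. The class $p$ is algebraic. On $X^3$ let $a_i$, $b_i$, $p_i$ be their pull-backs from the $i$th factor, and put
\[
s_j=a_1^jb_1+a_2^jb_2+a_3^jb_3\in H^{2j+3}(X^3,\ZZ/2),\qquad j=0,1,2 .
\]

\begin{lemma}\label{lFano}\leavevmode
\begin{itemize}
\item[(1)] The group $H^3(X^3,\ZZ)$ is isomorphic to $(\ZZ/2)^3$, with basis $\beta a_1$, $\beta a_2$, $\beta a_3$. The group $H^4(X^3,\ZZ)$ is torsion free.
\item[(2)] One has $s_0\neq0$, and
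\[
s_2\notin s_0\cdot H^4(X^3,\ZZ/2)+s_1\cdot H^2(X^3,\ZZ/2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
As in \cite{OR}, we compare $X$ with $\rB G$. A map $f$ lies outside $\Omega$ if and only if it has rank at most $2$, or its image is a hyperplane on which $q$ is degenerate. These loci have codimension $10$ and $5$. So $\Omega$ is $8$-connected, and $\pi_i(W)\simeq\pi_i(\rB G)$ for $i\le 8$. By the Lefschetz theorem for quasi-finite morphisms from smooth varieties \cite[Part II, 1.2]{GM}, the map $\pi_i(X)\to\pi_i(W)$ is bijective for $i\le 7$ and surjective for $i=8$. Consequently $X\to\rB G$ and $X^3\to(\rB G)^3$ induce isomorphisms on homology and cohomology in degrees at most $7$, with any coefficients.

The space $(\rB G)^3$ is simply connected. Its second homotopy group is $\pi_1(G)^3=(\ZZ\oplus\ZZ/2)^3$, and its third is $\pi_2(G)^3=0$. The Hurewicz theorem gives
\[
H_2(X^3,\ZZ)=(\ZZ\oplus\ZZ/2)^3,\qquad H_3(X^3,\ZZ)=0 .
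\]
Hence $H^3(X^3,\ZZ)\simeq(\ZZ/2)^3$, and $H^4(X^3,\ZZ)$ is torsion free.

The projection $G\to\mathrm{PGL}_2(\CC)$ has the section $g\mapsto(g,{}^tg^{-1})$. Restricting along it, we see that any relation of degree at most $7$ in $H^*(X^3,\ZZ/2)$ yields a relation in the polynomial ring
\[
H^*((\rB\mathrm{PGL}_2(\CC))^3,\ZZ/2)=\ZZ/2[a_1,a_2,a_3,b_1,b_2,b_3].
\]
Thus the reductions $b_i$ of the classes $\beta a_i$ are linearly independent. This completes (1) and shows that $s_0\ne0$.

If (2) failed, we would have $s_2=us_0+vs_1$ in the polynomial ring, with $u$ of degree $4$ and $v$ of degree $2$. For degree reasons $u$ and $v$ involve only the $a_i$. Comparing the coefficients of $b_i$ gives $a_i^2=u+va_i$ for $i=1,2,3$. But a monic quadratic polynomial over a domain cannot have three distinct roots.
\end{proof}

\section{Low degree cohomology of a cyclic product}\label{sCyclic}

Let $\Delta\subset X^3$ be the small diagonal and put $F=X^3\setminus\Delta$. As $\Delta$ has codimension $16$, the variety $F$ is simply connected and has the same cohomology as $X^3$ in degrees at most $30$. We use the same letters for classes on $X^3$ and their restrictions to $F$. This section is devoted to the following statement.

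\begin{theorem}\label{tCyclic}
There are a smooth projective rationally connected variety $M$, a morphism $\varphi\colon F\to M$, a class $A\in H^2(M,\ZZ/2)$ and an algebraic class $P\in H^4(M,\ZZ)$ with the following properties.
\begin{itemize}
\item[(1)] $H^3(M,\ZZ)\simeq\ZZ/2$ is generated by $\beta A$, and $H^4(M,\ZZ)$ is torsion free.
\item[(2)] $\varphi^*A=a_1+a_2+a_3$, $\varphi^*P=p_1+p_2+p_3$, and $\bar P=A^2$.
\end{itemize}
\end{theorem}

The variety $M$ is obtained as follows. Let $C=\langle\sigma\rangle\simeq\ZZ/3$ permute the factors of $X^3$ cyclically, and let $\omega$ be a primitive cube root of unity. The fixed locus is $\Delta$. Its normal bundle is $N_1\oplus N_2$, where $\sigma$ acts on $N_j\simeq T_X$ by $\omega^j$.

Blow up $\Delta$, with exceptional divisor $E=\PP(N_1\oplus N_2)$. The new fixed locus is $\PP(N_1)\sqcup\PP(N_2)$. The normal bundle of $\PP(N_j)$ is an extension of $\mathcal O(-1)$ by $\mathcal{H}om(\mathcal O(-1),N_{3-j})$. On these two bundles $\sigma$ acts by $\omega^j$ and by $\omega^{3-2j}=\omega^j$. So $\sigma$ acts on the whole normal bundle by the scalar $\omega^j$.

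Blow up $\PP(N_1)$ and $\PP(N_2)$. Call the result $Z$, and the two new exceptional divisors $D_1$ and $D_2$. The fixed locus of $C$ on $Z$ is the smooth divisor $D=D_1\sqcup D_2$. Therefore
\[
M=Z/C
\]
is smooth and projective. It is rationally connected because $Z$ is. Let $\pi\colon Z\to M$ be the quotient map, and let $\varphi$ be its restriction to $F\subset Z$.

\begin{lemma}\label{lBlowUp}\leavevmode
\begin{itemize}
\item[(1)] One has $H^1(Z,\ZZ)=0$ and $H^3(Z,\ZZ)=H^3(X^3,\ZZ)$, and $H^4(Z,\ZZ)$ is torsion free.
\item[(2)] The $C$-module $H^2(Z,\ZZ)$ is the direct sum of a free $\ZZ[C]$-module and a trivial module $L\simeq\ZZ^3$. The restriction map $L/3\to H^2(D,\ZZ)/3$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
The three centres are simply connected, so their first cohomology vanishes and their second cohomology is torsion free. Thus (1) follows from the blow-up formula and Lemma \ref{lFano}.

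The same formula gives $H^2(Z,\ZZ)=H^2(X,\ZZ)^3\oplus L$. Here $C$ permutes the three copies of $H^2(X,\ZZ)$, and $L$ has the basis $e$, $[D_1]$, $[D_2]$, where $e$ is the pull-back of $[E]$. Each $D_j\to\PP(N_j)\to\Delta$ is a tower of two projectivized vector bundles with fibres of positive dimension. The restrictions of $e$ and $[D_j]$ to $D_j$ are the two tautological classes, so they are part of a basis of $H^2(D_j,\ZZ)$. The class $[D_{3-j}]$ restricts to zero on $D_j$. This proves (2).
\end{proof}

The only point which needs an argument is that passing to the quotient creates no $3$-torsion in the degrees we care about.

\begin{lemma}\label{lThreeTorsion}
Let $R=\ZZ_{(3)}$. Then $H^3(M,R)=0$, and $H^4(M,R)$ is torsion free.
\end{lemma}

\begin{proof}
All cohomology in this proof has coefficients in $R$, and we identify $D$ with its image in $M$. Since $C$ acts freely outside $D$, we have $H^*(M,D)\simeq H^*_C(Z,D)$. The map $H^i(D)\to H^i_C(D)=H^i(D\times\rB C)$ is split injective; let $K^i$ be its cokernel. Comparing the long exact sequences of the two pairs gives an exact sequence
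\[
H^2_C(Z)\to K^2\to H^3(M)\to H^3_C(Z)\to K^3\to H^4(M)\to H^4_C(Z).
\]
Because $D_1$ and $D_2$ are simply connected, $K^3=0$, and $K^2\simeq(\ZZ/3)^2$ has one summand for each component. The equivariant class of $D_j$ maps to a generator of the $j$th summand, since $C$ acts nontrivially on the normal bundle of $D_j$. So the first arrow is onto, and $H^i(M)$ injects into $H^i_C(Z)$ for $i=3,4$.

Now consider the spectral sequence
\[
E_2^{i,j}=H^i(C,H^j(Z))\Longrightarrow H^{i+j}_C(Z).
\]
By Lemmas \ref{lFano} and \ref{lBlowUp}, the rows $j=1$ and $j=3$ vanish. Also $E_2^{3,0}=E_2^{1,2}=0$, because $H^0(Z)$ and $H^2(Z)$ are permutation modules. Hence $H^3_C(Z)=0$, and so $H^3(M)=0$.

Let $y\in H^4(M)\subset H^4_C(Z)$ be a torsion class. It vanishes in the torsion free group $H^4(Z)$, and hence in $H^4(D)$. As $y$ comes from $M$, its image in $H^4_C(D)$ is pulled back from $H^4(D)$, so that image is zero too. The leading term of $y$ lies in
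\[
E_\infty^{2,2}\subset H^2(C,H^2(Z))=L/3 .
\]
By Lemma \ref{lBlowUp} this group injects into $H^2(C,H^2(D))=H^2(D)/3$, the corresponding term of the degenerate spectral sequence for $D$. So the leading term vanishes, and $y$ comes from $H^4(\rB C)$. But $H^4(\rB C)$ injects into $H^4_C(D)$, whence $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tCyclic}]
For every coefficient ring $\Lambda$ in which $3$ is invertible, $\pi^*$ identifies $H^*(M,\Lambda)$ with $H^*(Z,\Lambda)^C$. Take $\Lambda=\ZZ[1/3]$ and use Lemmas \ref{lBlowUp} and \ref{lThreeTorsion}. We find that $H^4(M,\ZZ)$ is torsion free, and that $H^3(M,\ZZ)\simeq\ZZ/2$, with generator pulling back to $\beta(a_1+a_2+a_3)$.

Take $\Lambda=\ZZ/2$ and define $A$ by $\pi^*A=a_1+a_2+a_3$. Then $\beta A$ is that generator, which proves (1).

Put $P=\pi_*(p_1)$, where $p_1$ is the pull-back to $Z$ of the class $p$ on the first factor. This is an algebraic class. The equality $\pi^*P=p_1+p_2+p_3$ holds with rational coefficients, and hence integrally, as $H^4(Z,\ZZ)$ is torsion free. By \eqref{eSO3},
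\[
\pi^*\bar P=a_1^2+a_2^2+a_3^2=\pi^*(A^2).
\]
Since $\pi^*$ is injective modulo $2$, we obtain $\bar P=A^2$.
\end{proof}

\section{Strong coniveau of rationally connected varieties}\label{sMain}

Let $M$, $A$ and $P$ be as in Theorem \ref{tCyclic}. Since $H^2(M,\mathcal O_M)=0$, the cohomological Brauer group of $M$ is the torsion subgroup of $H^3(M,\ZZ)$. By a theorem of Gabber, every element of it is the class of an Azumaya algebra; see \cite[Chapter 4]{CTS} for both facts. Choose such an algebra with class $\beta A$. After tensoring with a matrix algebra we may assume that its degree is $m+1\ge4$. Its Severi--Brauer scheme
\[
\rho\colon Y\to M
\]
is a smooth projective variety, and a $\PP^m$-bundle with obstruction class $\beta A$. It is rationally connected by \cite{GHS}, because the base and the fibres are.

\begin{theorem}\label{tMain}
The smooth projective rationally connected variety $Y$ satisfies $H^3(Y,\ZZ)=0$. The group $H^4(Y,\ZZ)$ is torsion free, and
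\[
\Nt^1H^4(Y,\ZZ)\neq N^1H^4(Y,\ZZ)=H^4(Y,\ZZ).
\]
The same holds for every power $Y^r$, $r\ge1$, and $H^4(Y^r,\ZZ)/\Nt^1H^4(Y^r,\ZZ)$ surjects onto $(\ZZ/2)^r$.
\end{theorem}

We first define the class which fails to be of strong coniveau one. By Lemma \ref{lBundle}(1) and Theorem \ref{tCyclic}(1), the group $H^3(Y,\ZZ)$ vanishes and $H^4(Y,\ZZ)$ is torsion free. In particular $\beta(\rho^*A)=0$, so $\rho^*A=\bar t$ for some $t\in H^2(Y,\ZZ)$. Since $\bar P=A^2$, the class $t^2-\rho^*P$ vanishes modulo $2$. Hence there is a unique $x\in H^4(Y,\ZZ)$ with
\begin{equation}\label{eClass}
2x=t^2-\rho^*P .
\end{equation}

We compute $Q(\bar x)$ on $Y_F=Y\times_MF$. This is a $\PP^m$-bundle over $F$ whose obstruction class $\beta(a_1+a_2+a_3)$ reduces to $s_0$. We omit the pull-backs to $Y_F$ from the notation.

\begin{lemma}\label{lReduction}
In $H^4(Y_F,\ZZ/2)$ one has $\bar x=a_1a_2+a_2a_3+a_3a_1$.
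\end{lemma}

\begin{proof}
On $Y_F$ we have $\bar t=a_1+a_2+a_3$ and $P=p_1+p_2+p_3$. By \eqref{ePontryagin} and \eqref{eSO3}, the following holds in $H^4(Y_F,\ZZ/4)$:
\[
t^2=\mathfrak P(a_1+a_2+a_3)=p_1+p_2+p_3+\iota(a_1a_2+a_2a_3+a_3a_1).
\]
The reduction of $2x$ modulo $4$ is $\iota(\bar x)$. So \eqref{eClass} gives
\[
\iota(\bar x)=\iota(a_1a_2+a_2a_3+a_3a_1).
\]
The kernel of $\iota$ is $\Sq^1H^3(Y_F,\ZZ/2)$, which consists of reductions of torsion classes in $H^4(Y_F,\ZZ)$. That group is torsion free by Lemmas \ref{lBundle}(1) and \ref{lFano}(1). Hence $\iota$ is injective.
\end{proof}

\begin{lemma}\label{lNonvanishing}
One has $Q(\bar x)\neq0$ in $H^7(Y,\ZZ/2)$.
\end{lemma}

\begin{proof}
By \eqref{eSO3} we have $\Sq^2s_0=s_1$. Since $s_0\ne0$, Lemma \ref{lBundle}(2) shows that the kernel of $H^7(F,\ZZ/2)\to H^7(Y_F,\ZZ/2)$ is
\[
I=s_0\cdot H^4(F,\ZZ/2)+s_1\cdot H^2(F,\ZZ/2).
\]
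As $Q$ is a derivation with $Q(a_i)=a_ib_i$, we find on $F$ that
\[
Q(a_1a_2+a_2a_3+a_3a_1)=\sum_{i\neq j}a_ia_jb_i=(a_1+a_2+a_3)\,s_1+s_2 .
\]
The first summand on the right lies in $I$, and $s_2$ does not, by Lemma \ref{lFano}(2). So this class remains nonzero on $Y_F$. By Lemma \ref{lReduction} its image there is the pull-back of $Q(\bar x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
We have already seen that $H^3(Y,\ZZ)=0$ and that $H^4(Y,\ZZ)$ is torsion free. By Lemmas \ref{lObstruction} and \ref{lNonvanishing}, the class $x$ does not lie in $\Nt^1H^4(Y,\ZZ)$. It is of coniveau one because $Y$ is rationally connected.

By universal coefficients, $H_1(Y,\ZZ)=H_3(Y,\ZZ)=0$ and $H_2(Y,\ZZ)$ is torsion free. By the K\"unneth formula these properties pass to $Y^r$. So $H^3(Y^r,\ZZ)=0$, and $H^4(Y^r,\ZZ)$ is torsion free. By Lemma \ref{lObstruction}, the rule $u\mapsto Q(\bar u)$ defines a homomorphism
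\[
H^4(Y^r,\ZZ)/\Nt^1H^4(Y^r,\ZZ)\to H^7(Y^r,\ZZ/2).
\]
Its image contains the pull-backs of $Q(\bar x)$ from the $r$ factors, and these are linearly independent.
\end{proof}

\begin{corollary}\label{cHodge}
The class $x$ is a non-algebraic Hodge class in the torsion free group $H^4(Y,\ZZ)$, and $2x$ is algebraic. Moreover $H^3_{\mathrm{nr}}(Y,\QQ/\ZZ)\neq0$, although $H^3(Y,\QQ/\ZZ)=0$.
\end{corollary}

\begin{proof}
The class $t$ is a divisor class because $H^2(Y,\mathcal O_Y)=0$, and $P$ is algebraic. So $2x$ is algebraic by \eqref{eClass}, and $x$ is a Hodge class. By resolution of singularities, algebraic classes of degree four lie in $\Nt^1H^4(Y,\ZZ)$. Hence $x$ is not algebraic.

For a rationally connected variety, $H^3_{\mathrm{nr}}(Y,\QQ/\ZZ)$ is isomorphic to the group of integral Hodge classes of degree four modulo algebraic classes \cite{CTV}, so it is nonzero. The last assertion follows from $H_3(Y,\ZZ)=0$.
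\end{proof}

The class $Q(\bar x)$ is the reduction of the torsion class $\beta\,\Sq^2\bar x\in H^7(Y,\ZZ)$. Our method therefore does not decide whether the two notions of coniveau can differ on a rationally connected variety whose cohomology is torsion free in every degree.

\end{document}
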